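\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\net}{\operatorname{net}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\width}{\operatorname{w}}
\newcommand{\tr}{\operatorname{trunk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\br}{\mathfrak b}

\title{Width trees, local distance thresholds, and Gabai width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Taylor proved that a width tree is the unique tree realizing the bridge number and the Taylor--Tomova width of its link, provided that its thick spheres have large distance compared with the net extent of the whole tree. We show that it is enough for each thick sphere to have distance at least four more than its own number of punctures. The tree then minimizes every convex weighted width. Under a global threshold we also compute the Gabai width and the trunk of the link exactly. As applications, we disprove Ozawa's conjecture that thin position minimizes trunk, and we construct, for each $m$, a knot whose Gabai width is unchanged by summing with any knot of bridge number at most $m$.
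\end{abstract}

\maketitle

\section{Introduction}

A height function on a link $L\subset S^3$ can be measured by counting its maxima, by taking the largest number of points in which a level sphere meets $L$, or by adding these numbers over the intervals between critical values. Minimizing gives the bridge number $\br(L)$, Ozawa's trunk $\tr(L)$ \cite{O}, and Gabai's width $\width_G(L)$ \cite{G}. Any picture of $L$ gives upper bounds. Lower bounds are harder, because they must account for every position of the link.

Building on work of Taylor--Tomova \cite{TT1,TT2}, He and Taylor \cite{HT} record a decomposition $\mc H$ of $(S^3,L)$ by thick and thin spheres, not necessarily concentric, in a \emph{width tree} $(T,\lambda)$. A vertex $v$ stands for a thick sphere $H_v$ with $2\lambda(v)+2$ punctures, and an edge stands for a thin sphere in the same way. The \emph{net extent} $\net(T)$ is the sum of the vertex labels minus the sum of the edge labels. The \emph{width} is twice the corresponding sum of squares. Their main theorem \cite[Theorem 7.1]{HT} says that if all the distances $d(H_v)$ are large, then every positive slim tree minimizing either quantity is equivalent to $T$.

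That theorem has two limitations. First, its proof compares each distance with $2\net(T)+4$, which grows with the size of the tree. (The statement is printed with the threshold $2\max\lambda$, but the argument, like \cite[Corollary 7.2]{HT}, uses net extent.) Second, it does not compute $\width_G(L)$ or $\tr(L)$. These are minima over concentric decompositions, and $\mc H$ need not be one. We address both points. For positive productless trees we prove the following.

\begin{itemize}
\item If $d(H_v)\ge 2\lambda(v)+6$ for each $v$, then $T$ minimizes net extent, width, the largest label, and every convex weighted width. The uniqueness theorem holds under this local hypothesis, and for width the competitor need not be slim (Theorem \ref{main}).
\item If $d(H_v)\ge 2\net(T)+6$ for each $v$, then $\width_G(L)$ and $\tr(L)$ are given exactly by a finite minimization over words in a free group. The words depend only on the tree and on how the strands of $L$ are connected (Theorem \ref{exact}). The tree alone does not determine $\width_G(L)$.
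\item There is a knot whose thin positions all minimize bridge number but not trunk, and a knot whose thin positions minimize neither (Theorem \ref{DZthm}). This disproves a conjecture of Ozawa \cite{O} and proves Conjecture 1 of Davies--Zupan \cite{DZ}.
\item For each $m$ there is a knot $K$ with $\width_G(K\# J)=\width_G(K)$ for all knots $J$ with $\br(J)\le m$ (Theorem \ref{absorb}).
\end{itemize}

Scharlemann--Thompson \cite{ST} predicted the last phenomenon. Blair--Tomova proved it for $m=2$ \cite{BT2} and showed that the proposed examples fail for larger $m$ \cite{BT1}. Their computation of thin position, like that of Blair--Zupan \cite{BZ}, is tailored to one family of knots. Heath--Kobayashi \cite{HK} gave a search method for thin position that takes the essential tangle decompositions of the link as input.

For a tree with one vertex, the first result goes back to Tomova \cite{To}, with a better constant. For an amalgamation of two Heegaard splittings, Yang--Lei \cite{YL} replaced the global threshold of Kobayashi--Qiu \cite{KQ} by a local one. We do not know whether our constant $6$ can be lowered to match the threshold printed in \cite{HT}, or whether the hypothesis of the second result can be made local.

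Our sweepout arguments follow Bachman--Schleimer \cite{BS} and the spanning and splitting method of Johnson \cite{J,JT}. The difference is that splitting is not required to give a contradiction. We keep the subsurface it produces, and add the contributions of different vertices by estimating the rank of a twisted linking form. The second result uses a geometric form of Stallings folding \cite{St}.

\section{Definitions, domination, and multiple c-bridge surfaces}

\subsection{Weighted trees and their invariants}

A \emph{weighted tree} $(T,\lambda)$ is a finite tree with nonnegative integer labels on its vertices and edges, such that the label of a vertex is at least that of each incident edge. Its \emph{trunk} is its largest label. Let $T_k$ be the subforest on which $\lambda>k$. For a set $Z$ of vertices, let $c_k(Z)$ be the number of components of $T_k$ meeting $Z$, and put
\[
\net(Z)=\sum_{k\ge0}c_k(Z).
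\]
If $Z$ is the vertex set of a subtree, this is the sum of its vertex labels minus the sum of its edge labels.

A \emph{weight} is a convex nondecreasing function on the nonnegative integers that vanishes at $0$. Equivalently, it has the form $\phi(x)=\sum_{k\geq 0} t_k\max(x-k,0)$ with all $t_k\ge0$. It is \emph{strict} if all $t_k>0$. Set
\[
\width_\phi(T)=\sum_v\phi(\lambda(v))-\sum_e\phi(\lambda(e)).
\]
The weight $x$ gives net extent, and the strict weight $2x^2$ gives width.

\begin{definition}
The tree $(T',\lambda')$ \emph{dominates} $(T,\lambda)$ if there is a map $\pi$ from the vertices of $T$ to those of $T'$ such that $\net(U)\ge\net(\pi^{-1}U)$ for every subtree $U$ of $T'$.
\end{definition}

\begin{lemma}\label{convex}
If $T'$ dominates $T$, then $\tr(T')\ge\tr(T)$ and $\width_\phi(T')\ge\width_\phi(T)$ for every weight $\phi$. If equality holds for one strict weight, then the trees have the same trunk and the same net extent. If, in addition, every vertex label in both trees is positive and exceeds the incident edge labels, then $\pi$ is a label-preserving bijection of vertices.
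\end{lemma}

\begin{proof}
The weight $\max(x-k,0)$ gives the quantity $n_k(T)=\sum_{j\ge k}c_j(T)$. Let $U$ be a component of $T'_k$. Then
\begin{equation}\label{layer}
\net(U)-k\ \ge\ \sum_{j\ge k}c_j(\pi^{-1}U).
\end{equation}
Indeed, the left side is positive, and if the right side is nonzero then $c_j(\pi^{-1}U)\ge1$ for all $j<k$. Since $\lambda'(\pi v)\ge\lambda(v)$, every vertex of $T_k$ maps into some such $U$. Summing \eqref{layer} over $U$ gives $n_k(T')\ge n_k(T)$. The net extent is $n_0$ and the trunk is the least $k$ with $n_k=0$, so the first two assertions follow.

For the last, take a vertex $w$ of $T'$ and put $k=\lambda'(w)-1$. Then $\{w\}$ is a component of $T'_k$, and \eqref{layer} is an equality. So $\pi^{-1}(w)$ contains a vertex with label at least $\lambda'(w)$. A second vertex $u$ would be an additional component of $T_{\lambda(u)-1}$, forcing $\net(\pi^{-1}w)>\lambda'(w)$.
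\end{proof}

\subsection{Multiple c-bridge surfaces}

We use the terminology of \cite{HT}. Surfaces and their isotopies are transverse to $L$, and their intersections with $L$ are \emph{punctures}. A sphere $S$ has \emph{extent} $\ext(S)=|S\cap L|/2-1$. A curve in $S\setminus L$ is \emph{essential} if it bounds no disc in $S$ with at most one puncture. A \emph{c-disc} for $S$ is a disc with at most one puncture that meets $S$ exactly in its boundary, which is essential. A surface without c-discs is \emph{c-incompressible}.

An \emph{elementary ball} meets $L$ in at most one arc, which is unknotted. A \emph{c-trivial tangle} $C$ is a punctured ball built from elementary balls and from the product tangle $\partial_-C\times I$. The pieces are glued along pairs of discs with at most one puncture, away from $\partial_-C=\partial_-C\times\{0\}$, so that the remaining boundary is one sphere $\partial_+C$. Arcs of $L\cap C$ with both ends on $\partial_-C$ are \emph{ghost arcs}. They are the edges of a forest whose vertices are the components of $\partial_-C$.

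A \emph{multiple c-bridge surface} $\mc H$ is a union of thick spheres $\mc H^+$ and thin spheres $\mc H^-$ cutting $(S^3,L)$ into c-trivial tangles, with positive boundaries in $\mc H^+$ and negative boundaries in $\mc H^-$. It is transversally oriented so that the normals point into $C$ along one of $\partial_\pm C$ and out along the other. Its \emph{width tree} is the directed tree dual to $\mc H^-$, labelled by extents. We write $F_e$ for the thin sphere of an edge $e$, and $M_v$ for the union of the two c-trivial tangles adjacent to $H_v$.

A width tree is \emph{positive} or \emph{nonnegative} if all its labels are. It is \emph{productless} if none of the c-trivial tangles is a product. A nonnegative width tree is a weighted tree. In a positive productless one, each vertex label exceeds the incident edge labels.

The \emph{distance} $d(H_v)$ is the distance in the curve graph of $H_v\setminus L$ between the sets $\mc D^-$ and $\mc D^+$ of curves bounding c-discs in $M_v$ below and above $H_v$. A positive productless surface is \emph{slim} if all these distances are at least $2$.

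\medskip
\noindent\textbf{Standing hypothesis.} \emph{Throughout, $\mc H$ is slim, its tree $(T,\lambda)$ is positive and productless, and every vertex label is at least $2$.} The last condition excludes only the four-punctured bridge spheres of two-bridge links.
\medskip

We use the following known facts.
\begin{itemize}
\item[(F1)] The thin spheres of a positive slim surface are c-incompressible, and its link is nonsplit and prime \cite[Proposition 4.9]{HT}.
\item[(F2)] Suppose a tangle is the union of two c-trivial tangles, neither a product, along a sphere with no disjoint c-discs on opposite sides. If all its boundary spheres have at least four punctures, then they have no c-discs in the tangle \cite[Section 7]{TT1}.
\item[(F3)] The link $L$ has a bridge sphere of extent $\net(T)$ \cite[Theorem 2.11]{HT}.
\item[(F4)] Regluing along the thick spheres by maps that fix each puncture can make all the distances arbitrarily large \cite[Theorem 6.9]{HT}.
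\item[(F5)] A c-incompressible sphere in a product tangle that separates the ends, or has at least four punctures, is parallel to the ends. This follows from \cite[Proposition 3.1]{W}.
\end{itemize}

We also use \emph{disc swapping}. Let $\Sigma$ be a union of disjoint spheres. Let $D$ be a disc with at most one puncture whose boundary is essential in $\Sigma$ or disjoint from it. If the interior of $D$ meets $\Sigma$ only in inessential curves, then $\partial D$ bounds such a disc with interior disjoint from $\Sigma$. To see this, repeatedly replace a subdisc of $D$ by an innermost disc of $\Sigma$. The two have the same number of punctures, because spheres meet $L$ evenly. In particular, by (F1), the sets $\mc D^\pm$ are unchanged if we allow c-discs anywhere in $S^3$.

\subsection{Height functions}

The thick and thin levels of a height function form a multiple c-bridge surface. If they have $a_1,b_1,a_2,\dots,b_{n-1},a_n$ punctures, in order, we call the path with these labels the \emph{profile} of the height function. The trunk of the height function is $\max a_i$. The number of maxima and the Gabai width \cite{SS} are, respectively,
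\[
\tfrac12\Big(\sum a_i-\sum b_i\Big)\qquad\text{and}\qquad\tfrac12\Big(\sum a_i^2-\sum b_i^2\Big).
\]
Inserting a pair of equal adjacent entries changes none of these quantities, and we allow it. By the width of a profile we always mean its Gabai width. A \emph{thin position} is a height function of least width.

\section{Interlude: Necklaces}\label{necklaces}

Our examples have the form introduced by Scharlemann--Thompson \cite{ST}. Take a knot $J$ in Morse position, with critical points $x_1,\dots,x_n$ in cyclic order. Replace each $x_i$ by a braid box, capped by unknotted arcs on the side facing away from $J$. Keep one monotone arc $\alpha$ of $J$ as a single strand. Replace every other monotone arc $e$ by a \emph{cable} of $2\lambda(e)+1\ge3$ parallel strands. Join the remaining ends of the box $x_i$ in pairs by $r_i$ unknotted arcs, where $r_i\ge1$ at the two ends of $\alpha$. We choose the braids so that the result is connected.

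When $J$ is the unknot, we call the resulting knot $K$ a \emph{necklace}. It lies in a solid torus neighborhood of $J$ and meets a meridian disc once, at a point of $\alpha$. So the same pattern placed along an arbitrary $J$ gives $K\#J$. The profile of this \emph{standard position} depends only on the heights of the boxes, and not on the knot type of $J$.

A necklace has an evident multiple c-bridge surface. The thick sphere at $x_i$ encloses the caps and half of the box. The thin sphere $F_e$ cuts the cable $e$ and meets $\alpha$ once. The width tree is a path with alternating orientations. Its vertices are the boxes, its edges are the cables, and
\[
\lambda(x_i)=r_i+\sum_{e\ni x_i}\lambda(e).
\]
The strand $\alpha$ runs from one end of the path to the other, forming a ghost arc at each interior vertex. The tree is positive and productless. By (F4) we can make the distances as large as we like without changing the permutations of the braids.

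The knots $K_{r_1,r_2,s_1,s_2}$ of Davies--Zupan \cite{DZ} are the necklaces with four boxes, having $r_1,r_2,r_2,r_1$ extra arcs and cables of $s_1,s_2,s_1$ strands. Their positions $k$ and $k'$ are the standard positions in which the boxes occur in the orders $1324$ and $3412$. We will need three cases. Each entry below lists the width, the trunk, and the number of maxima.
\[
\begin{array}{c|ccc}
 &K_{2,1,3,7}&K_{4,1,3,3}&K_{2,0,5,9}\\ \hline
k &206,\ 16,\ 13&222,\ 12,\ 15&264,\ 20,\ 14\\
k'&208,\ 14,\ 12&216,\ 14,\ 14&274,\ 18,\ 13
\end{array}
\]

\section{Sweepouts and skeleta}

Let $\mc J$ be a second multiple c-bridge surface for $L$. Each of its c-trivial tangles $C$ has a \emph{spine}, the union of $\partial_-C$ and a graph, whose complement is a product. The complement of all the spines is therefore foliated by parallel copies of the thick spheres of $\mc J$, which we call \emph{leaves}. Near $\mc J^-$ and away from the graphs, we take the leaves to be parallel to $\mc J^-$.

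A \emph{skeleton} of a punctured sphere is a connected graph in it, missing $L$, whose complementary regions are once-punctured discs. These regions are its \emph{faces}. A curve in $S^3\setminus L$ is \emph{good} if it lies in no ball disjoint from $L$. Meridians are good. For a compact planar surface $Y\subset S^3\setminus L$, set
\[
\sigma(Y)=\#\{\text{good components of }\partial Y\}-2\,\#\{\text{components of }Y\}.
\]
The purpose of this section is to prove the following dichotomy.

\begin{proposition}\label{dichotomy}
Suppose $d(H_v)\ge7$. Then some leaf of $\mc J$ contains a compact surface $Y_v\subset\operatorname{int}M_v\setminus L$ satisfying one of the following.
\begin{itemize}
\item[(a)] After an isotopy of $H_v$ in $M_v$, the surface $Y_v$ is a regular neighborhood in $H_v$ of a skeleton. In particular, $\sigma(Y_v)=2\lambda(v)$.
\item[(b)] $\sigma(Y_v)\ge d(H_v)-5$.
\end{itemize}
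\end{proposition}

In case (a) we say that $v$ is \emph{levelled}. In either case we can shrink $Y_v$ to a thin neighborhood of a graph.

Write $H=H_v$ and $d=d(H_v)$. Choose a product tangle $H\times(0,1)\subset\operatorname{int}M_v$ whose levels $H_s$ are isotopic to $H$. Arrange that, as $s\to0$, an annulus around a curve of $\mc D^-$ shrinks onto a short arc transverse to its c-disc. Do the same with $\mc D^+$ as $s\to1$. Choose the two arcs so that neither lies in a leaf or in $\mc J^-$.

Let $S$ be a leaf or a union of thin spheres of $\mc J$. Then $S$ misses a curve of $\mc D^-$ in $H_s$ for all $s$ near $0$, and a curve of $\mc D^+$ for all $s$ near $1$. Call the punctures of $S$ and the critical points of $s|_S$ \emph{singular points}. By the usual general position for two sweepouts \cite{RS,KS}, we may assume the following for every such $S$. Its critical points are nondegenerate or birth--death points, and are not punctures. Each $H_s$ contains at most one singular point, except that one level may contain two.

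\begin{lemma}\label{span}
Suppose a sphere $S$ separates a skeleton of $H_a$ from a skeleton of $H_b$. Then $S$ contains a neighborhood of a skeleton of a sphere isotopic to $H$ in $M_v$.
\end{lemma}

\begin{proof}
We may assume that $a<b$ and that these levels contain no singular points. Every curve of $S\cap(H_a\cup H_b)$ lies in a face. Surger $S$ along innermost discs in the faces until it misses $H_a\cup H_b$. One of the resulting spheres still separates the skeleta, so it lies in $H\times(a,b)$ and separates the ends.

Now c-compress this sphere in $H\times[a,b]$ for as long as possible, each time keeping a component that separates the ends. The number of punctures drops at each step. By (F5) the final sphere is isotopic to $H$. It coincides with $S$ outside a collection of disjoint discs, each with at most one puncture, and the complement of those discs contains a skeleton.
\end{proof}

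\begin{lemma}\label{good}
An essential curve $c\subset H_s$ at distance at least $2$ from $\mc D^-\cup\mc D^+$ is good.
\end{lemma}

\begin{proof}
Suppose $c$ lies inside a ball $B$ disjoint from $L$, with $\partial B$ transverse to $H_s$. If every curve of $\partial B\cap H_s$ were inessential in $H_s$, then the component of $H_s\cap B$ containing $c$ would contain a meridian of $L$. This is impossible. So take a curve that is innermost on $\partial B$ among the essential ones. By disc swapping it bounds a c-disc. It is disjoint from $c$, a contradiction.
\end{proof}

\begin{lemma}\label{split}
If $S$ meets every skeleton of every $H_s$, then $S\cap (H\times(0,1))$ contains a surface $Y$ with $\sigma(Y)\ge d-5$.
\end{lemma}

\begin{proof}
Choose nonsingular levels $s_0<\dots<s_m$, with $s_0$ near $0$, with $s_m$ near $1$, and with at most one singular level between consecutive ones. Let $\mc C_i$ be the set of curves of $S\cap H_{s_i}$ that are essential in $H_{s_i}$. It is nonempty, since a collection of disjoint inessential curves misses some skeleton. Let $\ell(c)$ be the distance from $c$ to $\mc D^-$. Then $\ell\le1$ on $\mc C_0$ and $\ell\ge d-1$ on $\mc C_m$.

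Call a level \emph{exceptional} if one component of its intersection with $S$ contains two singular points. The curves of $\mc C_i\cup\mc C_{i+1}$ project into a regular neighborhood $N\subset H$ of the intersection of $S$ with the singular level between them. If that level is not exceptional, each component of $N\setminus L$ has Euler characteristic at least $-1$. The curves are then pairwise within distance $1$. At the exceptional level, a component may have Euler characteristic $-2$. Since $\chi(H\setminus L)\le-4$, such a component has an essential boundary curve whenever it contains an essential curve. The curves are then pairwise within distance $2$.

It follows that $\ell$ takes every value $3,\dots,d-3$ on $\bigcup\mc C_i$, with at most one exception. If the value $j$ is missed, then all essential curves on the two levels next to the exceptional one have $\ell=j\pm1$.

Remove small discs around the punctures from $S\cap(H\times[s_0,s_m])$, and cut along the levels $s_i$ to get planar \emph{blocks}. Call a boundary curve \emph{nontrivial} if it is not null-homotopic in $(H\setminus L)\times(0,1)$. No block has exactly one nontrivial boundary curve. If it has exactly two, they are freely homotopic up to orientation. Call a block \emph{branched} if it has at least three.

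For each attained value $j\in\{3,\dots,d-3\}$ choose a curve with $\ell=j$. Move away from it in both directions through unbranched blocks. All the nontrivial curves we meet have $\ell=j$, so we never reach level $s_0$ or $s_m$. Every curve in $S$ separates its component, so the chain does not close up. It therefore joins two distinct branched blocks. For the same reason, the chains for the different values of $j$ are the edges of a forest. Thus $k$ attained values give at least $k+1$ branched blocks.

Suppose one of these blocks does not meet the exceptional level. Each of its nontrivial boundary curves is a meridian or has $2\le\ell\le d-2$, and so is good by Lemma \ref{good}. The block therefore has $\sigma\ge1$. At most one branched block meets the exceptional level. If no value is missed, we have at least $d-4$ blocks, and we discard that one. If a value is missed, we have at least $d-5$ blocks, and that one also has $\sigma\ge1$. Let $Y$ be the union of the remaining blocks, shrunk slightly so as to be disjoint.
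\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
For a c-trivial tangle $C$ of $\mc J$, a thin neighborhood of a graph in $\partial_-C$ can be pushed onto a nearby leaf. So Lemma \ref{split} gives (b) if some leaf or some $\partial_-C$ meets all skeleta of all the $H_s$. Lemma \ref{span} gives (a) if some leaf or thin sphere has skeleta on both sides. Suppose neither happens. Then each leaf has skeleta on exactly one side. Having a skeleton on a given side is an open condition, so this side is the same for all leaves of a given thick sphere.

For each $C$, take a skeleton missing $\partial_-C$. By general position we may assume that it misses the whole spine of $C$. If it lies beyond a component $F$ of $\partial_-C$, let $C$ choose $F$. Otherwise a leaf separates it from the spine, and we let $C$ choose $\partial_+C$. There is one more c-trivial tangle than there are spheres in $\mc J$. Hence some sphere is chosen from both sides, a contradiction.
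\end{proof}

\section{Uniqueness of width trees with local distance thresholds}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $d(H_v)\ge2\lambda(v)+6$ for every vertex $v$ of $T$. Let $\mc J$ be a multiple c-bridge surface for $L$ with nonnegative width tree $(T',\lambda')$. Then $T'$ dominates $T$. In particular $\br(L)=\net(T)+1$, $\tr(T')\ge\tr(T)$, and $\width_\phi(T')\ge\width_\phi(T)$ for every weight $\phi$.

Suppose also that $T'$ is positive and productless, and that either
\begin{enumerate}
\item $\width_\phi(T')=\width_\phi(T)$ for some strict weight $\phi$, or
\item $\net(T')=\net(T)$ and $\mc J$ is slim.
\end{enumerate}
Then $\mc J$ is isotopic to $\mc H$. In particular the width trees agree, up to reversing all edges.
\end{theorem}

Apply Proposition \ref{dichotomy} at every vertex. The isotopies take place in distinct $M_v$, so they can be performed together. Let $\pi(v)$ be the vertex of $T'$ one of whose leaves contains $Y_v$. Our hypothesis gives $\sigma(Y_v)\ge2\lambda(v)$, with strict inequality unless $v$ is levelled. The first part of the theorem therefore follows from Lemma \ref{convex}, (F3), and the next inequality.

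\begin{proposition}\label{rank}
For every subtree $U$ of $T'$,
\[
\net(U)\ \ge\ \net(\pi^{-1}U)+\sum_{v\in\pi^{-1}U}\Big(\tfrac12\sigma(Y_v)-\lambda(v)\Big).
\]
\end{proposition}

\subsection{A linking form}

Let $L'$ be the union of $L$ and all good boundary curves of all the $Y_v$. Since $L$ is nonsplit, so is $L'$. Its exterior is thus irreducible, with incompressible boundary. Its group $G$ satisfies the Atiyah conjecture, so $\mathbb ZG$ embeds in the Linnell skew field $\mathbb D$, and dimensions of homology over $\mathbb D$ are $L^2$-Betti numbers \cite[Section 3]{FL}. These numbers vanish for the exterior of $L'$ \cite{LL}. The involution $g\mapsto g^{-1}$ extends to $\mathbb D$.

For $X\subset S^3$, write $H_*(X)$ for $H_*(X\setminus L';\mathbb D)$. Then $H_*(S^3)=0$. A circle representing $g\ne1$ is acyclic, because $g-1$ is invertible. This applies to meridians of $L$ and to parallels of the added curves. We record three consequences.

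\begin{itemize}
\item[(H1)] If a punctured sphere $F$ misses $L'\setminus L$ and bounds a ball $B$, then $\dim H_1(B)=\ext(F)$.
\item[(H2)] If $C$ is a c-trivial tangle that meets $L$, and meets $L'\setminus L$ only in curves on $\partial_+C$, then $H_1(C,\partial_+C)=0$ and $\dim H_1(C,\partial_-C)=\ext(\partial_+C)-\sum_{F\subset\partial_-C}\ext(F)$.
\item[(H3)] The intersection form on $H_1(Y_v)$ has rank at least $\sigma(Y_v)$.
\end{itemize}

For (H1), the space $H_1(F)$ has dimension $2\ext(F)$, and its intersection form is nondegenerate because meridians are acyclic. By Mayer--Vietoris it is the direct sum of the kernels of the maps to the two sides, and both maps are onto. Both kernels are isotropic, so each has half the dimension.

For (H2), deleting curves of $L'$ from $\partial_+C$ removes acyclic annuli and so has no effect on homology. Gluing along a once-punctured disc is also gluing along an acyclic annulus. The description of $C$ by discs then shows that $H_*(C,\partial_+C)$ lies in degrees $2$ and $3$, and $H_*(C,\partial_-C)$ lies in degrees $0$ and $1$. Degree $0$ vanishes because $C$ contains a meridian. The Euler characteristic gives the formula.

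For (H3), consider a component of $Y_v$ with $m$ boundary curves, $k$ of them good. Its first homology has dimension at least $m-2$. The radical of the intersection form is the image of the homology of the boundary, which has dimension at most $m-k$. So the rank is at least $k-2$.

Since $H_1(S^3)=H_2(S^3)=0$, disjoint $1$-cycles $x,y$ have a linking number $\lk(x,y)\in\mathbb D$, defined by intersecting $y$ with a $2$-chain bounded by $x$. It is hermitian, and depends only on the class of $x$ in the complement of $y$. Put $V_v=H_1(Y_v)$. On $V_v$ we have the Seifert form $\theta_v(x,y)=\lk(x^-,y)$, where $x^-$ is pushed off against the normal of $\mc J$. As in the classical case, the difference between $\theta_v$ and its conjugate transpose is the intersection form, up to sign. Hence (H3) gives
\begin{equation}\label{half}
\rk(\theta_v-R)\ge\tfrac12\sigma(Y_v)\quad\text{for every hermitian form $R$ on $V_v$.}
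\end{equation}

The next lemma bounds the cost of removing the linking between different vertices.

\begin{lemma}\label{decouple}
Let $Z$ be a nonempty set of vertices of $T$, and let $\kappa$ be a hermitian form on $V=\bigoplus_{v\in Z}V_v$. Suppose that for every edge $e$, the pairing between the summands on the two sides of $e$ has rank at most $\lambda(e)$. Then there is a hermitian form $R$ that agrees with $\kappa$ on $V_u\times V_v$ whenever $u\neq v$ and satisfies
\[
\rk R\le\sum_{v\in Z}\lambda(v)-\net(Z).
\]
\end{lemma}

\begin{proof}
We induct on $|Z|$, taking $R=0$ if $|Z|=1$. Let $e$ have the least label in the smallest subtree containing $Z$. It divides $Z$ into $Z_1,Z_2$ and $V$ into $V^1\oplus V^2$. For $k<\lambda(e)$ we have $c_k(Z)=c_k(Z_1)=c_k(Z_2)=1$, and for the other $k$ the count is additive. So
\[
\net(Z)=\net(Z_1)+\net(Z_2)-\lambda(e).
\]
On $V^1\times V^2$ write $\kappa(x,y)=\sum_{i=1}^r\overline{f_i(x)}g_i(y)$, where $r\le\lambda(e)$ and the $f_i$ and the $g_i$ are independent functionals on $V^1$ and $V^2$. Extend them by zero, and set
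\[
R_e(x,y)=\sum_{i=1}^r\overline{(f_i+g_i)(x)}\,(f_i+g_i)(y).
\]
This form has rank at most $\lambda(e)$, and $V^1$ is orthogonal to $V^2$ for $\kappa-R_e$.

We check that $\kappa-R_e$ satisfies the hypothesis on $V^1$. Let $e'$ be an edge separating $Z_1$, and let $W$ be the sum of the $V_v$ on the side of $e'$ away from $e$. The vectors of $W$ that are $\kappa$-orthogonal to all the other summands form a subspace of codimension at most $\lambda(e')$. Every $f_i$ vanishes on this subspace, so $R_e$ does too, as required. The same holds for $V^2$. Add to $R_e$ the two forms given by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank}]
Push the $Y_v$ onto distinct leaves. Replace each thick sphere of $\mc J$ by those of its leaves that contain some $Y_v$, if there are any, and insert another leaf as a thin sphere between consecutive ones. This replaces $U$ by a subtree with the same net extent. So we may assume that the $Y_v$ lie on distinct thick spheres.

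Put $Z=\pi^{-1}U$, which we may assume is nonempty, and $V=\bigoplus_{v\in Z}V_v$. Let $\kappa$ be linking number between distinct summands, and zero on each summand. By (H1) applied to the spheres $F_e$, it satisfies the hypothesis of Lemma \ref{decouple}. Let $R$ be the resulting form.

List the vertices of $U$ as $w_1,\dots,w_r$ so that all edges of $U$ point forward. This also orders $Z$. Let $X_0$ be the union of the balls behind the thin spheres whose edges enter $U$ from outside. Let $X_i$ consist of $X_0$, both c-trivial tangles at each of $w_1,\dots,w_{i-1}$, and the lower one at $w_i$. By (H1) and (H2),
\[
\dim H_1(X_0)+\sum_{i=1}^r\dim H_1(X_i,X_{i-1})\le\net(U).
\]
We can therefore choose at most $\net(U)$ cycles such that, for each $i$, those lying in the interior of $X_i$ span $H_1(X_i)$. By general position they miss all the $Y_v$. Let $B\subset V^*$ be the span of the functionals $\lk(z,\cdot)$ as $z$ ranges over these cycles.

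Suppose $\pi(v)=w_i$ and $x\in V_v$. The cycle $x^-$ is homologous in the interior of $X_i$ to a combination of the chosen cycles. That interior misses $Y_v$ and every later $Y_u$. So some $\beta\in B$ equals $\theta_v(x,\cdot)$ on $V_v$ and equals $\kappa(x,\cdot)$ on the later summands. Then $\beta-R(x,\cdot)$ vanishes on the later summands and equals $(\theta_v-R)(x,\cdot)$ on $V_v$.

These functionals form a triangular system in a space of dimension at most $\dim B+\rk R$. With \eqref{half}, we obtain
\[
\net(U)+\rk R\ \ge\ \sum_{v\in Z}\rk\big(\theta_v-R|_{V_v}\big)\ \ge\ \sum_{v\in Z}\tfrac12\sigma(Y_v).
\]
The bound on $\rk R$ finishes the proof.
\end{proof}

\subsection{The case of equality}

We first note that no elementary ball contains a skeleton of $H_v$. Otherwise $\pi_1(H_v\setminus L)$, and hence $\pi_1(M_v\setminus L)$, would have cyclic image in the link group. But this image either contains the group of a thin sphere or is the group of a link with $\br(L)\ge3$.

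\begin{lemma}\label{same}
If $\mc J$ is positive and slim and $v$ is levelled, then $\lambda'(\pi v)=\lambda(v)$.
\end{lemma}

\begin{proof}
We claim that any sphere containing $Y_v$, with more punctures than $H_v$, has a c-disc whose boundary misses the interior of $Y_v$. Indeed, some curve of $\partial Y_v$ is essential in that sphere, and it bounds a once-punctured disc $E\subset H_v$. Take a curve of intersection that is innermost in $E$ among the essential ones, and swap discs.

Let $S$ be the leaf containing $Y_v$, and suppose it has more punctures than $H_v$. It has a c-disc as in the claim, say on its upper side. Now c-compress $S$ upward, away from $Y_v$, for as long as possible. Let $S'$ be the resulting sphere that contains $Y_v$. Let $W$ be the union of the c-trivial tangle below $S$ and the trace of the compressions. Since $L$ is prime, we may fill in any twice-punctured boundary spheres of $W$ with elementary balls.

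By (F2), $\partial W$ has no c-disc in $W$. By (F1) and maximality, no component of $\partial W$ other than $S'$ has a c-disc outside $W$. Disc swapping then shows that $S'$ has no c-disc on its lower side. If $S'$ has more punctures than $H_v$, this contradicts the claim together with maximality. Otherwise $S'$ and $H_v$ are both obtained by capping $Y_v$ with once-punctured discs. They are isotopic because $L$ is prime, so $S'$ has c-discs on both sides, again a contradiction.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
In both cases $\net(T')=\net(T)$, so every vertex is levelled by Proposition \ref{rank}. In case (1), Lemma \ref{convex} shows that $\pi$ is a label-preserving bijection. In case (2), $\pi$ preserves labels by Lemma \ref{same}, and it is injective because $\net(\pi^{-1}w)\le\lambda'(w)$.

Thus $H_v$ and the leaf containing $Y_v$ are both obtained by capping $Y_v$ with once-punctured discs. Every sphere with at most two punctures bounds an elementary ball, and no such ball contains any $Y_u$. An innermost disc argument in the complement of $\bigcup Y_u$ therefore moves one system of discs onto the other. So we may assume $\mc H^+\subset\mc J^+$. In case (1) these are equal, and hence $\mc J$ is slim in that case too.

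By (F1), $\mc J^-$ is c-incompressible. Keeping $\mc H^+$ fixed, we can isotope it off the discs that decompose the c-trivial tangles of $\mc H$. It then lies in product neighborhoods of the $F_e$, and by (F5) it consists of parallel copies of them. Each $F_e$ occurs, since $\mc J^-$ separates distinct thick spheres. Between two consecutive copies of $F_e$ there would be a thick sphere of larger extent, giving $\net(T')>\net(T)$. So each $F_e$ occurs once, and $\mc J$ is isotopic to $\mc H$.
\end{proof}

\begin{remark}
He and Taylor also allow tangles $(M,\tau)$ whose boundary spheres have an even number, at least four, of punctures. Theorem \ref{main} holds there too, with boundary vertices and their edges deleted from the trees; this does not change $\width_\phi$. Using (F4), fill in each boundary sphere with a ball containing one new thick sphere, so that $\mc H$ extends to a slim surface for a link. Then run the proof for the vertices in $M$, taking homology in the complement of that link. In Proposition \ref{dichotomy} no component of $\partial M$ is chosen, because the skeleta lie in $M$. In the final step, copies of components of $\partial M$ are excluded by the same count.
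\end{remark}

\section{Computing Gabai width and trunk}

Let $\mc G$ be the following graph. For each vertex $v$ of $T$ take a graph $\Theta_v$, consisting of two points $v^-,v^+$ joined by one edge for each puncture of $H_v$. For each edge $e$ of $T$ from $u$ to $v$, add a \emph{thin edge} from $u^+$ to $v^-$. By recording the punctures that it passes through, each component of $L$ traces a closed path in $\mc G$. These paths are reduced, meaning that they do not backtrack. Together they cross each edge of each $\Theta_v$ once, and the thin edge $e$ exactly $2\lambda(e)+2$ times. They are unaffected by the regluings in (F4).

Order the vertices of $T$ as $v_1,\dots,v_n$. For each $v$, call one of $v^\pm$ the \emph{top} and the other the \emph{bottom} of $\Theta_v$. Form a graph $\mc G'$ by joining the top of $\Theta_{v_i}$ to the bottom of $\Theta_{v_{i+1}}$ with a thin edge $f_i$.

\begin{definition}
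A \emph{routing} is a choice of $\mc G'$ together with a homotopy equivalence $\Phi\colon\mc G\to\mc G'$ that is the identity on each $\Theta_v$ and takes each thin edge $e$ to a reduced path $\gamma_e$. Apply $\Phi$ to the paths traced by $L$, and reduce them cyclically. Let $a_i$ and $b_i$ be the numbers of times the result crosses $\Theta_{v_i}$ and $f_i$. The weighted path $(a_1,b_1,\dots,a_n)$ is the \emph{profile} of the routing.
\end{definition}

\begin{theorem}\label{exact}
Suppose that $d(H_v)\ge2\net(T)+6$ for every $v$.
\begin{enumerate}
\item The profile of every routing is the profile of a height function for $L$.
\item The profile of every height function for $L$ dominates the profile of a routing with all entries at most $2\net(T)+2$. There are finitely many such routings.
\end{enumerate}
Consequently, minimizing over these routings,
\[
\width_G(L)=\min\tfrac12\Big(\sum a_i^2-\sum b_i^2\Big)\qquad\text{and}\qquad\tr(L)=\min\max_i a_i .
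\]
\end{theorem}

\subsection{From routings to height functions}

Fix a routing. Subdivide each thin edge of $\mc G$ so that $\Phi$ takes edges to edges, and replace $F_e$ by one parallel copy for each edge of $\gamma_e$. Together with the $H_v$, these form a system of disjoint spheres. Each sphere lies \emph{over} some $\Theta_{v_i}$ or some $f_i$, and inherits an upward direction from $\mc G'$. Each puncture is labelled by an edge of $\mc G'$, and reading the labels along $L$ spells $\Phi(L)$. Fix a sequence of cancellations that cyclically reduces $\Phi(L)$.

\begin{lemma}\label{forest}
The graph with these spheres as vertices and the cancelled pairs of punctures as edges is a forest.
\end{lemma}

\begin{proof}
Suppose there is an embedded cycle. Pairs with different labels can share only a sphere $H_v$, and there is only one of these over $\Theta_v$. So all the pairs in the cycle have the same label $x$.

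Pass to universal covers and fix a lift $\tilde x$. Since $\Phi$ is a homotopy equivalence, each edge of the subdivided $\mc G$ mapping to $x$ has exactly one lift mapping to $\tilde x$. Call these lifts \emph{sheets}, and call the lifts of the components of $L$ \emph{lines}. The path between two cancelled letters maps to a null-homotopic loop, so it lifts to a segment of a line joining two sheets. A line crosses a sheet at most once, and a puncture is cancelled at most once. Hence the incidence graph of sheets and lines contains a cycle.

Take an embedded such cycle. It gives a closed walk in the tree $\widetilde{\mc G}$ made of segments of distinct lines. A lifted edge of a $\Theta_v$ lies on only one line, so the walk does not use it. Since $\gamma_e$ is reduced, a lifted thin edge contains at most one sheet. The walk therefore passes through a lift $y$ of some $v^\pm$. Its passages through $y$ correspond to distinct ghost arcs of one c-trivial tangle. It always returns to $y$ along the edge by which it last left, so these ghost arcs contain a cycle. This is impossible.
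\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}(1)]
Perform the cancellations in order. At each step the two punctures are consecutive on $L$, and by Lemma \ref{forest} they lie on different spheres. Tube those spheres together along the arc of $L$ between the punctures. The upward directions match, and the extents add. We end with a system $\mc S$ of spheres whose punctures spell the reduced words.

Call a tangle \emph{planar} if its strands lie in a connected planar surface meeting each boundary sphere in one circle. Products and elementary balls are planar. Planarity is preserved by gluing two tangles along discs with at most one puncture, because such discs can be centered on the circles. It is also preserved by drilling out a strand that joins distinct boundary spheres. So c-trivial tangles are planar. Each tubing drills one complementary piece and glues two others, so all the pieces of $S^3\setminus\mc S$ are planar.

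Collapse the boundary spheres of each piece to get a graph, and draw it in a horizontal plane of $\mathbb R^3$. Sliding its points vertically does not change its isotopy class, so we may give it any heights we wish. Put the vertices coming from spheres over $\Theta_{v_i}$ at height $i$, and those over $f_i$ at height $i+\frac12$. Because the words are reduced, each edge either joins adjacent heights or has both ends at the same integer height. Make the former monotone. Give each of the latter one critical point, near its ends. Do this so that the edges leave each vertex upward if the piece lies on the upper side of that sphere, and downward otherwise.

The pair $(S^3,L)$ is recovered by joining these graphs at corresponding vertices, in the pattern of a tree. To join two graphs, move them by level-preserving isotopies to opposite sides of a vertical plane, which they touch only at the common vertex. Then replace that vertex by a small braid representing the gluing map. This creates no critical points, and the resulting height function has the required profile.
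\end{proof}

For a path $\gamma$ in $\mc G'$, let $m_\gamma$ be the sequence counting its crossings of $\Theta_{v_1},f_1,\dots,\Theta_{v_n}$. Let $\mathbf 1_v$ be the sequence with a single $1$, in the place of $\Theta_v$, and define $\mathbf 1_f$ similarly. The \emph{load} of a routing is the weighted path
\[
\nu=\sum_v\lambda(v)\mathbf 1_v+\sum_e\lambda(e)\,m_{\gamma_e}.
\]
Write $\mu\succeq\mu'$ if the alternating sum of $\mu-\mu'$ over every subpath is nonnegative. For weighted paths this is domination with $\pi$ the identity.

\begin{lemma}\label{load}
The profile $\mu$ of a routing satisfies $\mu\succeq2\nu+2$.
\end{lemma}

\begin{proof}
Tubing preserves total extent. So each entry of $\mu$ equals $2\nu$ plus twice the number of spheres of $\mc S$ over that entry. Suppose that $k$ spheres lie over the edges of a subpath. They cut $S^3$ into $k+1$ pieces. Following $L$ from a sphere over $f_i$, we next meet a sphere over $\Theta_{v_i}$ on one side and a sphere over $\Theta_{v_{i+1}}$ on the other. So each piece contains a sphere over a vertex of the subpath, and there are at least $k+1$ of these.
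\end{proof}

Since $\lambda$ is positive, a bound on the profile bounds the lengths of the $\gamma_e$. This proves the finiteness assertion in Theorem \ref{exact}.

\subsection{From height functions to routings}

\begin{proof}[Proof of Theorem \ref{exact}(2)]
First let $h$ be a height function with trunk at most $2\net(T)+2$, and let $\mc J$ consist of its thick and thin levels. Proposition \ref{rank}, applied to single vertices, gives $\sigma(Y_v)\le2\net(T)$. So every $v$ is levelled. After an isotopy of $\mc H$, we may assume that each $Y_v$ lies in a regular level of $h$ near a thick level, and that these levels $t_1<\dots<t_n$ are distinct. This orders the vertices, and $h$ distinguishes a top side of each $Y_v$. We thus have a graph $\mc G'$.

Let $N$ be the complement in $S^3$ of the skeleta in the $Y_v$. The faces of the $H_v$ and the spheres $F_e$ cut $N$ into simply connected pieces, with dual graph $\mc G$. The complementary discs of the skeleta in the levels $h^{-1}(t_i)$, together with one level between each consecutive pair, also cut $N$ into simply connected pieces. Their dual graph is $\mc G'$, where we match discs with faces using the components of $\partial Y_v$. So we have maps $N\to\mc G$ and $N\to\mc G'$ inducing isomorphisms on fundamental groups.

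Embed $\mc G$ in $N$ as a section of the first map. Do this so that $v^\pm$ lie just off $Y_v$, and each edge of $\Theta_v$ runs along $Y_v$ and around the corresponding boundary curve. Composing with the second map and tightening gives a routing $\Phi$. The image of $L$ in $\mc G'$ is freely homotopic to $\Phi(L)$. The profile of $\Phi$ is therefore obtained by cancelling letters in the actual sequence of crossings of $L$ with our levels.

Fix $i\le j$. For $i<k\le j$, the reduced words turn at the bottom of $\Theta_{v_k}$ exactly $(a_k-b_{k-1})/2$ times. Each turn corresponds to an arc of $L$, between consecutive uncancelled crossings, that leaves level $t_k$ downward and returns to it. Such an arc either has a minimum between $t_i$ and $t_k$, or contains two cancelled crossings of level $t_i$. The arcs have disjoint interiors, so
\[
|L\cap h^{-1}(t_i)|+2\,\#\{\text{minima between $t_i$ and $t_j$}\}\ \ge\ a_i+\sum_{k=i+1}^j(a_k-b_{k-1}).
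\]
The right side is the net extent of the subpath from $v_i$ to $v_j$. The left side is at most the net extent of any subpath of the profile of $h$ containing $\pi(v_i)$ and $\pi(v_j)$. This is the required domination.

By (F3), the argument applies to a bridge position with $2\net(T)+2$ punctures. It gives a routing whose profile has net extent at most $2\net(T)+2$. Any height function of larger trunk dominates that profile, by a constant map $\pi$.
\end{proof}

One more lemma is useful in computations. Say that $v$ \emph{faces} a neighbor $u$ if the edge $uv$ is attached to the top of $\Theta_v$ when $u$ is higher, and to the bottom when $u$ is lower.

\begin{lemma}\label{straight}
Let $\gamma$ be a reduced path in $\mc G'$, and let $\bar\gamma$ be a monotone path with the same ends. Then $m_\gamma\succeq m_{\bar\gamma}$. Suppose further that $\gamma=\gamma_e$ is not monotone, and that every vertex other than $v_1$ and $v_n$ faces all its neighbors. Then $m_\gamma\succeq m_{\bar\gamma}+2\cdot\mathbf 1_v$ for some $v$.
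\end{lemma}

\begin{proof}
Collapse each $\Theta_v$ to one edge. Then $\gamma$ becomes a walk on a line that never backtracks on a thin edge. Repeatedly remove a backtrack on some $\Theta_v$, together with the backtrack on an adjacent thin edge $f$ that this may create. Each step subtracts $2\cdot\mathbf 1_v$ or $2(\mathbf 1_v+\mathbf 1_f)$, and both are $\succeq0$.

Suppose the last step is of the second kind. It occurs at an end of the walk, since otherwise it would leave another backtrack. That end is incident to $f$, and $\bar\gamma$ leaves it by crossing its own $\Theta$. The vertex at that end then fails to face its neighbor, and is neither $v_1$ nor $v_n$. So under the extra hypothesis the last step is of the first kind.
\end{proof}

\section{Thin positions that do not minimize trunk}

We return to the knots of Section \ref{necklaces}.

\begin{theorem}\label{DZthm}
Suppose that all four thick spheres have distance at least $32$. Then the invariants are as follows, where the last two columns hold for every thin position.
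\[
\begin{array}{c|ccc|cc}
K&\width_G(K)&\tr(K)&\br(K)&\text{trunk}&\text{maxima}\\ \hline
K_{2,1,3,7}&200\text{ or }204&14&12&16&12\\
K_{4,1,3,3}&216&12&14&14&14\\
K_{2,0,5,9}&264&18&13&20&14
\end{array}
\]
Both widths in the first row occur, depending on the permutations of the braids.
\end{theorem}

The second row is what Davies and Zupan predicted. They expected that thin position of $K_{2,1,3,7}$ would minimize neither trunk nor bridge number. The first row shows that it does minimize bridge number, and the third supplies a knot with the expected behavior.

\begin{proof}
The tree has vertex labels $p,q,q,p$ and edge labels $\epsilon,\eta,\epsilon$, where $(p,q,\epsilon,\eta)$ is $(3,5,1,3)$, $(5,3,1,1)$, or $(4,6,2,4)$. The net extents are $11$, $13$, and $12$. So Theorems \ref{main} and \ref{exact} apply, and the first gives the bridge numbers.

Up to reversing the order and reversing the necklace, there are eight orders of the vertices. For each, let $\nu_0$ be the load computed with monotone paths, with tops chosen to make the vertex entries least. By Lemmas \ref{load} and \ref{straight}, every routing with that order has profile $\succeq2\nu_0+2$. The table lists $\nu_0$ and the width of $2\nu_0+2$.
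\[
\begin{array}{c|l|ccc}
\text{order}&\nu_0&K_{2,1,3,7}&K_{4,1,3,3}&K_{2,0,5,9}\\ \hline
1234&p,\ \epsilon,\ q+\epsilon,\ \eta,\ q+\epsilon,\ \epsilon,\ p&212&220&338\\
1243&p,\ \epsilon,\ q+\epsilon,\ \eta,\ p+\eta,\ \epsilon+\eta,\ q&210&218&306\\
1324&p,\ \epsilon,\ q+\epsilon,\ 2\epsilon+\eta,\ q+\epsilon,\ \epsilon,\ p&172&196&226\\
1342&p,\ \epsilon,\ q+\epsilon,\ 2\epsilon+\eta,\ p+\epsilon+\eta,\ \epsilon+\eta,\ q&200&224&274\\
1423,\,1432&p,\ \epsilon,\ p+\epsilon,\ 2\epsilon,\ q+2\epsilon,\ \epsilon+\eta,\ q&206&230&322\\
2143&q,\ \epsilon+\eta,\ p+\eta,\ \eta,\ p+\eta,\ \epsilon+\eta,\ q&208&216&274\\
2413&q,\ \epsilon{+}\eta,\ p{+}\epsilon{+}\eta,\ 2\epsilon{+}\eta,\ p{+}\epsilon{+}\eta,\ \epsilon{+}\eta,\ q&228&252&322
\end{array}
\]
The largest entries show that the trunks are at least $14$, $12$, and $18$. These values are attained by $k'$, $k$, and $k'$, respectively.

\smallskip
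\textbf{Claim.} A routing with order $1324$ has width at least that of $k$, with equality only if it has the profile of $k$.

Suppose an interior vertex fails to face its neighbors, or some $\gamma_e$ is not monotone. Then $\nu\succeq\nu_0+2\cdot\mathbf 1_v$ for some $v$, by Lemma \ref{straight}. This raises the three bounds to at least $212$, $244$, and $274$, which exceed the widths of $k$.

Otherwise the word of $\alpha$ reduces to a monotone path. Each visit of $K$ to $x_2$ or $x_3$ reads a nonempty word in distinct edges of its $\Theta$, between two thin edges. Each visit to $x_1$ or $x_4$ reads such a word, possibly conjugated by one edge of that $\Theta$. None of these words cancels completely. So the profile agrees with that of $k$, except that its end entries may be larger. This proves the claim.
\smallskip

For $K_{2,0,5,9}$, the least width is therefore $264$, and only the profile of $k$ attains it. For $K_{4,1,3,3}$, the least width is $216$. It is attained by $k'$, and only in the order $2143$ and its reverse. In both cases the equality statement of Lemma \ref{convex} gives the last two columns.

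For $K_{2,1,3,7}$, only the order $1342$ can give width less than $206$. If a vertex fails to face a neighbor or a path is not monotone, the bound rises to at least $218$. So, orienting all edges of $\mc G'$ upward, we may assume that the three paths are
\[
f_1\,y\,f_2\,z\,f_3,\qquad f_3^{-1}\,z'^{-1}f_2^{-1},\qquad f_2,
\]
with $y$ an edge of $\Theta_{x_3}$ and $z,z'$ edges of $\Theta_{x_4}$. Every such choice is a homotopy equivalence. Indeed, the part of $\mc G$ spanned by $\Theta_{x_3}$ and $\Theta_{x_4}$ maps identically, and we can then straighten the second and first paths by sliding their ends.

The only cancellation starts in the word of $\alpha$, which becomes $f_1yf_2zz'^{-1}$. It is followed by $uu'^{-1}$, as $K$ passes through the box $x_4$, over a cap, and back. Unless $z'=u$ and $z=u'$, the profile is $(8,4,16,14,a,10,12)$ with $a\ge18$, and has width at least $238$. So let all four letters cancel.

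If $K$ next follows one of the $r_1$ extra arcs, nothing else cancels. The profile is then $(8,4,16,14,16,10,12)$, of width $204$. If $K$ next enters the cable, then $f_2$ cancels, and the best choice of $y$ cancels too. The profile is then $(8,4,14,12,16,10,12)$, of width $200$. Both profiles have trunk $16$ and $12$ maxima.

Thus the width is $200$ if the second alternative holds at either end of $\alpha$, and $204$ otherwise. Either alternative can be arranged without changing how the end tangle pairs its four endpoints, so both occur for knots.
\end{proof}

\section{Constructing knots that absorb summands}

\begin{theorem}\label{absorb}
For every $m\ge2$ there is a prime knot $K$ such that $\width_G(K\#J)=\width_G(K)$ for every knot $J$ with $\br(J)\le m$.
\end{theorem}

We choose the labels of a necklace so that its thin position is forced to spiral. Put $n=2m$. Take boxes $x_1,\dots,x_n$, with $\alpha$ joining $x_{n-1}$ to $x_n$. The cables are $e_j=x_jx_{j+1}$ for $j\le n-2$, and $e_{n-1}=x_1x_n$. Set
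\[
R=n2^{n+1},\qquad\lambda(e_j)=R^{\,n-j},\qquad\Lambda=\sum_j\lambda(e_j),\qquad\lambda(x_i)=2^iQ+\Lambda,
\]
where $Q$ is a large integer. Choose the braids so that Theorem \ref{exact} applies. The \emph{spiral position} is the standard position with $x_i$ at height $(-1)^ii$.

\begin{proposition}\label{spiral}
If $Q$ is large enough in terms of $n$, then the spiral position is thin.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{absorb}]
The necklace $K$ is prime by (F1). If $\br(J)\le m$, then $J$ has a bridge position with $m$ maxima. We can adjust the heights of the maxima and minima so that the critical points have heights $(-1)^ii$ in cyclic order. The corresponding standard position of $K\#J$ has the same profile as the spiral position. So $\width_G(K\#J)\le\width_G(K)$. The reverse inequality holds for all knots, by Scharlemann--Schultens \cite{SS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spiral}]
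Take a routing of least width. Define the \emph{cost} $c_j$ of $\gamma_{e_j}$ by charging $2^i$ for each crossing of $\Theta_{x_i}$. Let $c_j^0$ be the corresponding cost in the spiral position. There $e_j$ passes $x_1,\dots,x_{j-1}$ when $j\le n-2$, and $e_{n-1}$ passes $x_2,x_4,\dots,x_{n-2}$. In both cases $c^0_j<2^j$.

Write the load at $x_i$ as $\lambda(x_i)+\rho_i$, so that $\sum_i2^i\rho_i=\sum_j\lambda(e_j)c_j$. The load on the thin edge just above $x_i$ is at most $\rho_i+\Lambda$. By Lemmas \ref{load} and \ref{convex},
\begin{align*}
\tfrac12\width_G(K)&\ge\sum_i\Big((\lambda(x_i)+\rho_i+1)^2-(\Lambda+\rho_i+1)^2\Big)\\
&=\sum_i(\lambda(x_i)+1)^2+2Q\sum_j\lambda(e_j)c_j-n(\Lambda+1)^2 .
\end{align*}
In the spiral position, half the number of punctures at the level of $x_i$ is at most $\lambda(x_i)+1+n/2$ plus the labels of the passing cables. Hence
\[
\tfrac12\width_G(K)\le\sum_i(\lambda(x_i)+1)^2+2Q\Big(\sum_j\lambda(e_j)c_j^0+n2^n-n\Big)+O(1),
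\]
where the last term depends only on $n$. For large $Q$ we conclude that
\begin{equation}\label{cost}
\sum_jR^{\,n-j}(c_j-c_j^0)\le n2^n .
\end{equation}
If $c_i=c_i^0$ for all $i<j$, then $c_j\le c_j^0$. For otherwise the left side of \eqref{cost} would be at least $R^{\,n-j-1}(R-n2^{n-1})>n2^n$.

We show by induction on $j$ that, after possibly turning the routing upside down, $x_1,\dots,x_{j+1}$ occupy consecutive places in the spiral order. We also show that each of $\gamma_{e_1},\dots,\gamma_{e_j}$ is monotone, with ends that face each other. In particular $c_j=c_j^0$.

For $j=1$ we have $c_1=0$, so $\gamma_{e_1}$ is a single thin edge. Let $2\le j\le n-2$. The vertex $x_j$ is at one end of the block $x_1,\dots,x_j$. The edge $e_j$ is attached to its inner side, because $e_{j-1}$ is. Since $c_j\le c_j^0<2^j$, the path $\gamma_{e_j}$ crosses no $\Theta_{x_i}$ with $i\ge j$. So $x_{j+1}$ is adjacent to the other end of the block and faces inward. The path must cross each of $\Theta_{x_1},\dots,\Theta_{x_{j-1}}$, and its cost allows only one crossing of each.

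Finally, $x_{n-1}$ is at the bottom of the block $x_1,\dots,x_{n-1}$, and $\gamma_{e_{n-1}}$ crosses neither $\Theta_{x_{n-1}}$ nor $\Theta_{x_n}$. So $x_n$ is at the top and faces down. The cost again forces the path to be monotone. This completes the induction.

The strands other than $\alpha$ now cross each $\Theta$ and each thin edge just as often as they cross the corresponding level of the spiral position. The word of $\alpha$ reduces to a path from the top of the lowest $\Theta$ to the bottom of the highest. It uses no edge of either, so it begins and ends with thin edges, and no further cancellation occurs. By Lemma \ref{straight} applied to this path, the profile of the routing dominates that of the spiral position. Lemma \ref{convex} shows that the spiral position is thin.
\end{proof}

\end{document}
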